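\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]
\newtheorem{case}{Case}
\newtheorem{question}{Question}[section]
\newtheorem{example}{Example}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{\mathbb{R}}

\title{Optimal Dyn--Farkhi bounds and the convex hull of a sumset in $n$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d(A)$ be the Hausdorff distance between a compact set $A\subset\R^n$ and its convex hull. The Dyn--Farkhi inequality $d^2(A+B)\leq d^2(A)+d^2(B)$ was proved by Meyer for $n=2$ and is false for $n\geq3$. We extend Meyer's theorem to every dimension $n\geq2$ and any number of summands. For $n\geq3$ the result says that $d(A_1+\dots+A_m)$ is at most the sum of the $n-1$ largest of the numbers $d(A_i)$, and equality is possible for all values of these numbers. We also show that for every $n\geq2$ and every norm, the Minkowski averages of $A$ satisfy the sharp inequality $d(A(k))\leq\min\{1,\frac{n-1}{k}\}\,d(A)$. This answers a question of van Hintum and proves a conjecture of Meyer. Finally, we find the optimal bound for $d(A+B)$ in every normed plane.
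\end{abstract}

\section{Introduction}

All compact sets in this paper are nonempty. The failure of a compact set $A\subset\R^n$ to be convex can be measured by
\begin{equation*}
    d(A):=\sup_{x\in\conv(A)}\inf_{a\in A}|x-a|,
\end{equation*}
where $|\cdot|$ is the Euclidean norm. If we use instead the norm $\|\cdot\|_K$ whose unit ball is a convex body $K=-K$, then we write $d^{(K)}(A)$. The triangle inequality gives $d(A+B)\leq d(A)+d(B)$. Dyn and Farkhi \cite{dyn} conjectured that even $d^2$ is subadditive, and in the plane this is correct.

\begin{theorem}[Meyer \cite{meyer_plane}]\label{meyer_theorem}
Any two compact sets $A,B\subset\R^2$ satisfy
\begin{equation*}
    d^2(A+B)\leq d^2(A)+d^2(B),
\end{equation*}
and equality is possible for any prescribed values of $d(A)$ and $d(B)$.
\end{theorem}

For $n\geq3$ the conjecture was disproved by Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{fmmz}. It fails even for equal summands, as the next theorem shows. Here $A(k):=\frac1k(A+\dots+A)$ is the average of $k$ copies of $A$.

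\begin{theorem}[van Hintum \cite{hintum}]\label{hintum_theorem}
For $n\geq3$ there is a compact set $A\subset\R^n$ with $d(A(k))=d(A)>0$ for $1\leq k\leq n-1$. On the other hand, for $n\geq2$ every compact $A\subset\R^n$ satisfies
\begin{equation*}
    d(A(n))\leq\left(1-\frac{n-1}{n(2n-1)}\right)d(A).
\end{equation*}
\end{theorem}

Van Hintum asked whether the last constant can be lowered to $1-\frac1n$. The planar case, which reads $d(A+A)\leq d(A)$, was then conjectured by Meyer \cite[Conjecture 1.1]{meyer_rigidity}. In another direction, \cite[Question 4.1]{meyer_plane} asks for the optimal analogue of Theorem \ref{meyer_theorem} in an arbitrary normed plane. It is known that the inequality itself holds only when $K$ is an ellipse \cite{meyer_rigidity}, and for the $\ell_p$ norms there is the following substitute.

\begin{theorem}[Meyer \cite{meyer_lp}]\label{lp_theorem}
For $1\leq p<\infty$ and compact $A,B\subset\R^2$,
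\begin{equation*}
    d^{(\ell_p)}(A+B)^p\leq\max\{1,2^{p-2}\}\left(d^{(\ell_p)}(A)^p+d^{(\ell_p)}(B)^p\right),
\end{equation*}
and the constant cannot be reduced.
\end{theorem}

Our first result extends Theorem \ref{meyer_theorem} to all dimensions and any number of summands.

\begin{theorem}\label{main_theorem}
Let $n\geq2$, and let $A_1,\dots,A_m$ be compact sets in $\R^n$, ordered so that the numbers $d_i:=d(A_i)$ satisfy $d_1\geq\dots\geq d_m$. Put $d_i:=0$ for $i>m$. Then
\begin{equation}\label{main_bound}
    d(A_1+\dots+A_m)\leq\max\left\{d_1+\dots+d_{n-1},\ \sqrt{d_1^2+\dots+d_n^2}\right\}.
\end{equation}
If $n\geq3$, then the right side equals $d_1+\dots+d_{n-1}$, and the bound is optimal: for every $m$ and all $d_1\geq\dots\geq d_m\geq0$ there are compact sets with $d(A_i)=d_i$ for which equality holds.
\end{theorem}

The case $n=m=2$ of \eqref{main_bound} is Meyer's inequality. When $m\leq n-1$ the bound is just subadditivity. When $m\geq n$, subadditivity and the Shapley--Folkman lemma give $d_1+\dots+d_n$, and the theorem says that for $n\geq 3$ the last term can be deleted. The optimal bound on the line was found in \cite{meyer_line}.

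Taking equal summands in Theorem \ref{main_theorem} answers van Hintum's question for $n\geq3$. This does not reach the planar case, and it cannot reach all norms, because in the Euclidean plane and in $\ell_1^n$ the bound $d_1+\dots+d_{n-1}$ is false for unequal summands (Example \ref{cube_example}). Our second result shows that for equal summands it is always true.

\begin{theorem}\label{average_theorem}
Let $n\geq2$, and let $K=-K$ be a convex body in $\R^n$. For every compact $A\subset\R^n$ and every $k\geq1$,
\begin{equation*}
    d^{(K)}(A(k))\leq\min\left\{1,\frac{n-1}{k}\right\}d^{(K)}(A).
\end{equation*}
For each $K$ there is a nonconvex compact set $A$ for which equality holds for all $k$.
\end{theorem}

In particular $d^{(K)}(A+A)\leq d^{(K)}(A)$ in every normed plane, which contains Meyer's conjecture. Our third result answers \cite[Question 4.1]{meyer_plane}. For $s,t\geq0$ put
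\begin{equation*}
    J_K(s,t):=\max\big\{\min\{\|u+v\|_K,\|u-v\|_K\}:\ \|u\|_K=s,\ \|v\|_K=t\big\}.
\end{equation*}
The number $J_K(1,1)$ is the James constant of the norm, see \cite{gao}.

\begin{theorem}\label{norm_theorem}
Let $K=-K$ be a convex body in $\R^2$. Any two compact sets $A,B\subset\R^2$ satisfy
\begin{equation*}
    d^{(K)}(A+B)\leq J_K\big(d^{(K)}(A),d^{(K)}(B)\big),
\end{equation*}
and equality is possible for any prescribed values of $d^{(K)}(A)$ and $d^{(K)}(B)$.
\end{theorem}

For $\ell_p$ with $p>2$ this is strictly stronger than Theorem \ref{lp_theorem} whenever the two distances differ (Example \ref{lp_example}). The possibility of such an improvement was raised in \cite{meyer_lp}.

Theorems \ref{main_theorem} and \ref{norm_theorem} rest on a description of the convex hull of a sumset. Meyer \cite{meyer_plane} showed that in the plane, a point of $\conv(A+B)$ outside $A+\conv(B)$ and $\conv(A)+B$ lies in a parallelogram with vertices in $A+B$ and sides at most $2d(A)$ and $2d(B)$. We show in Lemma \ref{parallelotope_lemma} that this persists in $\R^n$ if two summands are replaced by $n$. The idea of shortening the sides one at a time is taken from his proof. Theorem \ref{average_theorem} needs a different argument, in which we project to a plane and use a winding number.

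Section \ref{notation_section} fixes notation and gives the examples which show that the three theorems are sharp. The inequalities are proved in Sections \ref{main_section}, \ref{average_section} and \ref{norm_section}, and Section \ref{questions_section} lists the cases that remain open.

\section{Notation and examples}\label{notation_section}

We use the following conventions and standard facts.
\begin{enumerate}
    \item \textbf{Distance.} We fix a convex body $K=-K$ and abbreviate $\|\cdot\|:=\|\cdot\|_K$ and $\delta(A):=d^{(K)}(A)$. We also write $\delta(x,A):=\inf_{a\in A}\|x-a\|$. The letter $d$ is used in place of $\delta$ when the norm is Euclidean.
    \item \textbf{Sums.} The sum of $k$ copies of $A$ is denoted by $A[k]$, so that $\delta(A[k])=k\,\delta(A(k))$. Recall that $\conv(\sum A_i)=\sum\conv(A_i)$. For any points $y_1,\dots,y_m$ we have
    \begin{equation}\label{rounding}
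        \delta\Big(\sum_{i=1}^m y_i,\sum_{i=1}^mA_i\Big)\leq\sum_{i=1}^m\delta(y_i,A_i).
    \end{equation}
    In particular $\delta$ is subadditive.
    \item \textbf{The Shapley--Folkman lemma.} If $A_1,\dots,A_m\subset\R^n$ are compact and $m\geq n$, then every point of $\conv(\sum A_i)$ belongs to $\sum_{i\in I}\conv(A_i)+\sum_{i\notin I}A_i$ for some set $I$ of $n$ indices \cite{starr}. Hence
    \begin{equation}\label{shapley_folkman}
        \delta\Big(\sum_{i=1}^mA_i\Big)\leq\max_{|I|=n}\delta\Big(\sum_{i\in I}A_i\Big).
    \end{equation}
    \item \textbf{Exceptional points.} Let $A_1,\dots,A_n$ be compact sets in $\R^n$. We call $x\in\conv(\sum A_i)$ \textit{exceptional} if in every representation $x=y_1+\dots+y_n$ with $y_i\in\conv(A_i)$, we have $y_i\notin A_i$ for all $i$. If $x\in\conv(\sum A_i)$ is not exceptional, then \eqref{rounding} gives
    \begin{equation}\label{nonexceptional}
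        \delta\Big(x,\sum_{i=1}^nA_i\Big)\leq\sum_{i=1}^n\delta(A_i)-\min_i\delta(A_i).
    \end{equation}
\end{enumerate}

The first example gives equality in Theorem \ref{main_theorem}. It is modelled on the counterexamples in \cite{fmmz,hintum}.

\begin{example}\label{main_example}
Let $d_1\geq\dots\geq d_m\geq0$, put $d_i=0$ for $i>m$, and let $R:=d_1+\dots+d_{n-1}$. With $e_1,\dots,e_n$ the standard basis, define for $1\leq i\leq m$
\begin{equation*}
    A_i:=\begin{cases}
        \{-Re_i,Re_i\}\cup\big([-Re_i,Re_i]+d_ie_n\big)&\text{if }i\leq n-1,\\
        \{0,2d_ie_n\}&\text{if }i\geq n.
    \end{cases}
\end{equation*}
For $i\leq n-1$ the set $\conv(A_i)$ is a rectangle of height $d_i$ whose top side lies in $A_i$, and $d(0,A_i)=d_i$. So $d(A_i)=d_i$ and $0\in\conv(A_i)$, and both statements also hold for $i\geq n$. Consider a sum $a_1+\dots+a_m$ with $a_i\in A_i$. If $a_i=\pm Re_i$ for some $i\leq n-1$, then the $i$th coordinate of the sum is $\pm R$. Otherwise its last coordinate is at least $R$. Thus $d(\sum A_i)\geq d(0,\sum A_i)\geq R$.
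\end{example}

For Theorem \ref{average_theorem} we use the set which van Hintum \cite{hintum} constructed for $k\leq n-1$, and check that it is extremal for all $k$.

\begin{example}\label{average_example}
Choose a vector $e$ with $\|e\|=1$ and a linear functional $f$ with $f(e)=1$ and $|f|\leq\|\cdot\|$. Let $\Delta\subset\ker f$ be an $(n-1)$-dimensional simplex whose vertices $v_1,\dots,v_n$ have sum $0$. For $\varepsilon>0$ set
\begin{equation*}
    A:=\{v_1,\dots,v_n\}\cup(\Delta+\varepsilon e).
\end{equation*}
Then $\conv(A)=\Delta+[0,\varepsilon e]$, so $\delta(A)\leq\varepsilon$. Let $g_j$ be the linear functional with $g_j(e)=0$, $g_j(v_j)=1-\frac1n$, and $g_j(v_i)=-\frac1n$ for $i\neq j$. Take $\varepsilon$ so small that, for each $j$, the inequality $g_j(z)\geq\frac1n$ implies $\|z\|\geq(n-1)\varepsilon$.

Let $k\geq n-1$. Put $l_1:=k-n+1$, $l_2=\dots=l_n:=0$, and $x:=l_1v_1\in\conv(A[k])$. Let $y$ be a sum of $k$ points of $A$, of which $k_j$ are equal to $v_j$. If $\sum k_j\leq l_1$, then at least $n-1$ of the summands lie in $\Delta+\varepsilon e$, so $f(y-x)\geq(n-1)\varepsilon$. Otherwise $k_j\geq l_j+1$ for some $j$, and
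\begin{equation*}
    g_j(y-x)\geq\Big(k_j-\frac kn\Big)-\Big(l_j-\frac{k-n+1}{n}\Big)\geq\frac1n.
\end{equation*}
In both cases $\|y-x\|\geq(n-1)\varepsilon$. Hence $\delta(A[k])\geq(n-1)\varepsilon$ for $k\geq n-1$. For $k<n-1$, subadditivity gives $\delta(A[k])\geq\delta(A[n-1])-(n-1-k)\varepsilon\geq k\varepsilon$. So $\delta(A)=\varepsilon$, and $\delta(A[k])\geq\min\{k,n-1\}\delta(A)$ for all $k$.
\end{example}

\begin{example}\label{cube_example}
Let $A_i=\{-e_i,e_i\}$ for $1\leq i\leq n$. In the $\ell_p$ norm we have $\delta(A_i)=1$ and $\delta(\sum A_i)\geq n^{1/p}$. This exceeds $n-1$ when $p=1$, and also when $n=p=2$. Thus Theorem \ref{average_theorem} depends on the summands being equal.
\end{example}

\begin{example}\label{lp_example}
Let $n=2$, and let $u,v$ attain the maximum defining $J_K(s,t)$. The sets $A=\{-u,u\}$ and $B=\{-v,v\}$ have $\delta(A)=s$, $\delta(B)=t$, and $\delta(A+B)\geq\delta(0,A+B)=J_K(s,t)$. So they give equality in Theorem \ref{norm_theorem}.

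For $2\leq p<\infty$, Hanner's inequality \cite{hanner} states that $\|u+v\|_p^p+\|u-v\|_p^p\leq(s+t)^p+|s-t|^p$ when $\|u\|_p=s$ and $\|v\|_p=t$. Together with the choice $u=2^{-1/p}(s,s)$, $v=2^{-1/p}(t,-t)$, it gives
\begin{equation*}
    J_{\ell_p}(s,t)^p=\frac{(s+t)^p+|s-t|^p}{2}.
\end{equation*}
If $p>2$ and $s\neq t$, this is smaller than the bound $2^{p-2}(s^p+t^p)$ of Theorem \ref{lp_theorem}.
\end{example}

\section{Proof of Theorem \ref{main_theorem}}\label{main_section}

By \eqref{shapley_folkman} and \eqref{nonexceptional}, only the exceptional points of a sum of $n$ sets need attention. We treat them in three steps, all valid for an arbitrary norm.
\begin{enumerate}
    \item A hyperplane which meets $\conv(A)$ also meets a segment of length at most $2\delta(A)$ with endpoints in $A$ (Lemma \ref{short_segment_lemma}).
    \item An exceptional point lies in a sum of $n$ segments. Extending some of the segments to lines creates no new representations of the point (Lemma \ref{segment_lemma}).
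    \item Consequently the segments can be exchanged for short ones (Lemma \ref{parallelotope_lemma}).
\end{enumerate}

The first lemma is due to Meyer \cite{meyer_plane,meyer_lp}. We include its short proof.

\begin{lemma}\label{short_segment_lemma}
Let $A\subset\R^n$ be compact, and let $H$ be a hyperplane which meets $\conv(A)$. Then there are $a,b\in A$ with $[a,b]\cap H\neq\varnothing$ and $\|a-b\|\leq2\delta(A)$.
\end{lemma}

\begin{proof}
Both closed half spaces $H^+,H^-$ bounded by $H$ meet $A$. Choose $a\in A\cap H^+$ and $b\in A\cap H^-$ with $\|a-b\|$ minimal, and choose $c\in A$ within distance $\delta(A)$ of $\frac12(a+b)$. By symmetry we may suppose that $c\in H^+$. Then $\|a-b\|\leq\|c-b\|\leq\delta(A)+\frac12\|a-b\|$.
\end{proof}

\begin{lemma}\label{segment_lemma}
Let $x$ be exceptional for the compact sets $A_1,\dots,A_n\subset\R^n$. Then there are $a_i,b_i\in A_i$ such that
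\begin{equation}\label{segments}
    x\in[a_1,b_1]+\dots+[a_n,b_n].
\end{equation}
Whenever $a_i,b_i\in A_i$ satisfy \eqref{segments}, the following statements hold with $L_i:=\aff\{a_i,b_i\}$.
\begin{enumerate}
    \item[(i)] Let $I\subseteq\{1,\dots,n\}$, and let $x=z_1+\dots+z_n$, where $z_i\in L_i$ for $i\in I$ and $z_i\in\conv(A_i)$ for $i\notin I$. Then $z_i\in[a_i,b_i]$ for all $i\in I$.
    \item[(ii)] The vectors $b_1-a_1,\dots,b_n-a_n$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin as in a standard proof of the Shapley--Folkman lemma. The vector $(x,e_1+\dots+e_n)\in\R^{2n}$ lies in the convex cone generated by the vectors $(a,e_i)$ with $1\leq i\leq n$ and $a\in A_i$. By Carath\'eodory's theorem for cones, it is a positive combination of at most $2n$ of them. For each $i$ the coefficients of the vectors $(a,e_i)$ have sum $1$. As $x$ is exceptional, each index $i$ occurs at least twice. So each index occurs exactly twice, which gives \eqref{segments}.

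Now let $x=y_1+\dots+y_n$ with $y_i\in[a_i,b_i]$. To prove (i), put $z_i(t):=(1-t)y_i+tz_i$, and take the largest $t\in[0,1]$ such that $z_i(t)\in[a_i,b_i]$ for all $i\in I$. Then $x=\sum z_i(t)$, and $z_i(t)\in\conv(A_i)$ for every $i$. If $t<1$, then $z_i(t)\in\{a_i,b_i\}\subseteq A_i$ for some $i\in I$, which is impossible for an exceptional point. So $t=1$.

For (ii), note that $a_i\neq b_i$ because $y_i\notin A_i$. If $\sum c_i(b_i-a_i)=0$, then (i) applies with $I=\{1,\dots,n\}$ and $z_i=y_i+Nc_i(b_i-a_i)$ for every real $N$. This forces $c_i=0$ for all $i$.
\end{proof}

\begin{lemma}\label{parallelotope_lemma}
Let $x$ be exceptional for the compact sets $A_1,\dots,A_n\subset\R^n$. Then the points $a_i,b_i\in A_i$ in \eqref{segments} can be chosen so that $\|a_i-b_i\|\leq2\delta(A_i)$ for every $i$.
\end{lemma}

\begin{proof}
Start with any choice satisfying \eqref{segments}, and fix $j$. By Lemma \ref{segment_lemma}(ii), the set $H:=x-\sum_{i\neq j}L_i$ is a hyperplane. By \eqref{segments} it meets $[a_j,b_j]\subseteq\conv(A_j)$. Lemma \ref{short_segment_lemma} provides $a_j',b_j'\in A_j$ with $\|a_j'-b_j'\|\leq2\delta(A_j)$ and a point $z_j\in[a_j',b_j']\cap H$. Thus $x=z_1+\dots+z_n$ for some points $z_i\in L_i$, $i\neq j$. By Lemma \ref{segment_lemma}(i) these points lie in the segments $[a_i,b_i]$. Therefore \eqref{segments} remains true when $[a_j,b_j]$ is replaced by $[a_j',b_j']$ and the other segments are kept. Do this for $j=1,\dots,n$ in turn.
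\end{proof}

\begin{remark}
Together with the Shapley--Folkman lemma, this describes the convex hull of a sum of $m\geq n$ compact sets. Each of its points lies either in a sum in which only $n-1$ of the sets are replaced by their convex hulls, or in a parallelotope with vertices in $\sum A_i$ and side lengths at most $2\delta(A_{i_1}),\dots,2\delta(A_{i_n})$, for some distinct indices $i_1,\dots,i_n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
By adding summands equal to $\{0\}$ we may assume that $m\geq n$. The right side of \eqref{main_bound} is nondecreasing in each $d_i$, so by \eqref{shapley_folkman} we may assume that $m=n$. Let $x\in\conv(\sum A_i)$. If $x$ is not exceptional, then $d(x,\sum A_i)\leq d_1+\dots+d_{n-1}$ by \eqref{nonexceptional}.

If $x$ is exceptional, use Lemma \ref{parallelotope_lemma} to write $x=\sum y_i$ with $y_i\in[a_i,b_i]$ and $|a_i-b_i|\leq2d_i$. We finish with the variance argument of Cassels \cite{cassels}. Let $X_1,\dots,X_n$ be independent random vectors such that $X_i\in\{a_i,b_i\}$ and $\mathbb{E}X_i=y_i$. Then
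\begin{equation*}
    d^2\Big(x,\sum_{i=1}^nA_i\Big)\leq\mathbb{E}\Big|\sum_{i=1}^n(X_i-y_i)\Big|^2=\sum_{i=1}^n\mathbb{E}|X_i-y_i|^2\leq\sum_{i=1}^n\frac{|a_i-b_i|^2}{4}\leq\sum_{i=1}^nd_i^2.
\end{equation*}
This proves \eqref{main_bound}. When $n\geq3$ we have
\begin{equation*}
    (d_1+\dots+d_{n-1})^2\geq d_1^2+\dots+d_{n-1}^2+2d_1d_2\geq d_1^2+\dots+d_n^2,
\end{equation*}
so the maximum in \eqref{main_bound} is its first term, and Example \ref{main_example} gives equality.
\end{proof}

\section{Proof of Theorem \ref{average_theorem}}\label{average_section}

We have to approximate an exceptional point of $\conv(A[n])$ to within $(n-1)\delta(A)$. There are three steps.
\begin{enumerate}
    \item We project to a plane along $n-2$ of the segments in \eqref{segments}.
    \item In that plane the two remaining summands can be replaced by points of $A$ with total error $\delta(A)$, instead of $2\delta(A)$. This is Lemma \ref{projection_lemma}, the main part of the proof.
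    \item We lift the replacement to $\R^n$ and carry it out gradually, stopping if one of the other $n-2$ summands reaches the end of its segment.
\end{enumerate}

We first record a known covering property of normed planes.

\begin{lemma}\label{triangle_lemma}
Let $M=-M$ be a convex set in $\R^2$, and let $v_1,v_2,v_3\in z+M$ for some $z\in\R^2$. Then $T:=\conv\{v_1,v_2,v_3\}$ is covered by the three sets $v_i+M$.
\end{lemma}

\begin{proof}
Any $y\in T$ lies on a segment $[z,w]$ with $w$ on a side of $T$. After relabeling, $w\in[v_1,\frac12(v_1+v_2)]$. Since $\frac12(v_2-v_1)=\frac12(v_2-z)+\frac12(z-v_1)\in M$, we have $w\in v_1+M$. Also $z\in v_1+M$, and so $y\in v_1+M$.
\end{proof}

\begin{lemma}\label{projection_lemma}
Let $A\subset\R^n$ be a finite set with $\delta(A)<1$ and $0\in C:=\conv(A)$. Let $P:\R^n\to\R^2$ be linear, and put
\begin{equation*}
    F:=\{y\in C:-Py\in P(C)\}.
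\end{equation*}
Then there are $a,a'\in A$ such that $P(a+a')\in P(K)$ and $\delta(a,F)\leq1$.
\end{lemma}

\begin{proof}
A bar denotes the image under $P$, so $\bar K$ is convex and $\bar K=-\bar K$. Call $a\in A$ \textit{near} if $\delta(a,F)\leq1$. We look for two points of $A$, at least one of them near, whose images have their sum in $\bar K$. For $z\in C$ the set
\begin{equation*}
    A_z:=\{a\in A:\|a-z\|<1\}
\end{equation*}
is nonempty. If $-\bar a=\bar z$ for some $a\in A$ and $z\in C$, then $a\in F$, and any $a'\in A_z$ completes the required pair. So we assume that
\begin{equation}\label{no_antipode}
    -\bar a\notin\bar C\qquad\text{for all }a\in A.
\end{equation}
Since $0\in\bar C$, it follows that for $a\in A$, $z\in C$ and $\lambda\in[0,1]$,
\begin{equation}\label{small_weight}
    \lambda\bar a+(1-\lambda)\bar z=0\quad\Longrightarrow\quad\lambda<\tfrac12,
\end{equation}
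for otherwise $-\bar a\in[0,\bar z]$. In particular no segment with endpoints in $\bar A$ contains $0$. Hence $\bar C$ is a polygon with $0$ in its interior.

\begin{case}
$0\in\conv(P(A_z))$ for some $z\in C$.
\end{case}

Write $0=\lambda_1\bar a_1+\lambda_2\bar a_2+\lambda_3\bar a_3$ as a convex combination with $a_i\in A_z$. By \eqref{small_weight} each $\lambda_i$ is less than $\frac12$, so
\begin{equation*}
    \bar a_1+\bar a_2+\bar a_3=\sum_{i=1}^3(1-2\lambda_i)\bar a_i\in\conv\{\bar a_1,\bar a_2,\bar a_3\}.
\end{equation*}
By Lemma \ref{triangle_lemma} with $M=\bar K$, we can relabel so that this point lies in $\bar a_1+\bar K$. That is, $\bar a_2+\bar a_3\in\bar K$. The point $y:=2\lambda_2a_2+(1-2\lambda_2)a_3$ lies in $F$, because $-\bar y=2\lambda_1\bar a_1+(1-2\lambda_1)\bar a_3$. As $y\in[a_2,a_3]$ and $\|a_2-a_3\|<2$, one of $a_2,a_3$ is near. This settles the first case.

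\begin{case}
$0\notin\conv(P(A_z))$ for every $z\in C$.
\end{case}

For each $z\in C$ the set $P(A_z)$ lies in an open half plane bounded by a line through $0$. The same half plane contains
\begin{equation*}
    \phi(z):=\sum_{a\in A}\max\{0,1-\|a-z\|\}\,\bar a.
\end{equation*}
The map $\phi:C\to\R^2\setminus\{0\}$ is continuous and $C$ is convex, so $\phi$ has a continuous argument (polar angle) $\Theta:C\to\R$. If $a\in A_z$, then exactly one argument $\theta(a)$ of $\bar a$ satisfies $|\theta(a)-\Theta(z)|<\pi$. For fixed $a$ this number is locally constant as a function of $z$ on the nonempty convex set $\{z\in C:\|a-z\|<1\}$, so it does not depend on $z$. We have thus chosen an argument $\theta(a)\in\R$ of $\bar a$ for every $a\in A$. For fixed $z$, the numbers $\Theta(z)$ and $\theta(a)$, $a\in A_z$, lie in one open interval of length $\pi$. Therefore
\begin{equation}\label{small_angle}
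    |\theta(a)-\theta(a')|<\pi\qquad\text{whenever }a,a'\in A_z,\ z\in C.
\end{equation}

Choose a preimage in $A$ of each vertex of $\bar C$, and go counterclockwise around $\bar C$. The function $\theta$ cannot increase at every step of this cycle, so there are consecutive points $b,c$ with $\theta(c)\leq\theta(b)$. Put $E:=[b,c]$. After composing $P$ with a rotation, we may assume that $\bar E$ is the bottom side of $\bar C$ and is horizontal. Let $\eta(z)$ denote the height (second coordinate) of $\bar z$. Then for some $h>0$,
\begin{equation*}
    \eta=-h\ \text{ on }E,\qquad\eta\geq-h\ \text{ on }C.
\end{equation*}
The points $-\bar b$ and $-\bar c$ have arguments $\alpha$ and $\beta$ with $0<\alpha<\beta<\pi$. By shifting $\theta$ by a multiple of $2\pi$ we arrange that $\theta(b)=\alpha+\pi>\beta$. Since $\theta(c)\leq\theta(b)$ and $\theta(c)\equiv\beta+\pi\pmod{2\pi}$, we have $\theta(c)\leq\beta-\pi<\alpha$.

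The connected set $E$ is covered by the open unit balls centered at the points of $A$. So there is a finite sequence in $A$ from $b$ to $c$ in which any two consecutive terms belong to a common set $A_z$ with $z\in E$. Let $q$ be the first term with $\theta(q)<\alpha$, and let $p$ be the last term before $q$ with $\theta(p)>\beta$. We obtain $r\geq0$, points $p=p_0,p_1,\dots,p_{r+1}=q$ of $A$, and points $z_0,\dots,z_r$ of $E$ such that $p_j,p_{j+1}\in A_{z_j}$ for $0\leq j\leq r$, and
\begin{equation}\label{chain}
    \theta(p)>\beta,\qquad\theta(q)<\alpha,\qquad\alpha\leq\theta(p_j)\leq\beta\quad(1\leq j\leq r).
\end{equation}

\begin{claim}
If $r=0$, then $\bar p+\bar q\in\bar K$ and $p$ is near.
\end{claim}

\begin{proof}
By \eqref{small_angle} and \eqref{chain}, each of $-\bar b,-\bar c$ is a nonnegative linear combination of $\bar p$ and $\bar q$. By \eqref{no_antipode}, in both combinations the sum of the coefficients exceeds $1$. The same is then true of $-\bar z_0\in[-\bar b,-\bar c]$. So there is a convex combination $0=\lambda\bar p+\mu\bar q+\nu\bar z_0$ with $\nu<\frac12$. By \eqref{small_weight} we also have $\lambda,\mu<\frac12$. Now
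\begin{equation*}
    \bar p+\bar q=(1-2\lambda)(\bar p-\bar z_0)+(1-2\mu)(\bar q-\bar z_0)\in2\nu\bar K\subseteq\bar K.
\end{equation*}
The point $y:=2\lambda p+(1-2\lambda)z_0$ satisfies $\|y-p\|<1$, and it lies in $F$ because $-\bar y=2\mu\bar q+(1-2\mu)\bar z_0$.
\end{proof}

From now on let $r\geq1$. For $1\leq j\leq r$, \eqref{chain} shows that $-\bar p_j=\lambda w$ for some $w\in\bar E$ and $\lambda>0$, and \eqref{no_antipode} forces $\lambda>1$. Thus $\eta(p_j)>h$ and $[w,-w]\subseteq\bar C$. In other words,
\begin{equation}\label{axis}
    \text{every point of the line }\R\bar p_j\text{ with height in }[-h,h]\text{ lies in }\bar C\qquad(1\leq j\leq r).
\end{equation}
The section of $\bar C$ at height $h$ is therefore an interval which meets $-\bar E$. By \eqref{no_antipode} it contains neither endpoint of $-\bar E$, so it is contained in $-\bar E$. This has two consequences. First, every $y\in C$ with $\eta(y)=h$ lies in $F$. For $1\leq j\leq r$ the segment $[z_j,p_j]$ contains such a point, so $p_1,\dots,p_r$ are near. Second, every point of $\bar C$ of height at least $h$ has an argument in $[\alpha,\beta]$. By \eqref{small_angle} and \eqref{chain},
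\begin{equation}\label{angles}
    \beta<\theta(p)<\theta(p_1)+\pi<2\pi,\qquad-\pi<\theta(p_r)-\pi<\theta(q)<\alpha,
\end{equation}
so neither $\bar p$ nor $\bar q$ has such an argument. Altogether,
\begin{equation}\label{heights}
    |\eta(p)|\leq h,\qquad|\eta(q)|\leq h,\qquad\eta(p_j)>h\quad(1\leq j\leq r).
\end{equation}

The words left and right will refer to the order on horizontal lines. Since $0<\theta(p_1)<\pi$ and $\theta(p_1)<\theta(p)<\theta(p_1)+\pi$, the point $\bar p$ is strictly to the left of the line $\R\bar p_1$. We will also use a symmetry of the configuration: we may reflect in the vertical axis, replace $\theta$ by $\pi-\theta$, exchange $b$ and $c$, and reverse the sequences $(p_j)$ and $(z_j)$. This exchanges $p$ with $q$, and left with right.

\begin{claim}\label{near_claim}
At least one of $p,q$ is near.
\end{claim}

\begin{proof}
We find $y_p\in C$ with $\|y_p-p\|\leq1$ and $\bar y_p=(-\sigma,0)$ for some $\sigma\geq0$. Suppose that $\eta(p)\leq0$. By \eqref{heights} the segment $[p,\frac12(p+p_1)]$ contains a point $y_p$ of height $0$, and $\bar y_p$ is to the left of $\R\bar p_1$, as required. Suppose instead that $\eta(p)>0$. Then $\beta<\theta(p)<\pi$ by \eqref{angles}. Since $-\bar z_0$ has an argument in $[\alpha,\beta]$, the point $\bar p$ is to the left of $\R\bar z_0$, and we take for $y_p$ the point of height $0$ on $[p,z_0]$.

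By symmetry there is $y_q\in C$ with $\|y_q-q\|\leq1$ and $\bar y_q=(\tau,0)$ for some $\tau\geq0$. If $\sigma\leq\tau$, then $-\bar y_p\in[0,\bar y_q]\subseteq\bar C$, so $y_p\in F$. Otherwise $y_q\in F$.
\end{proof}

\begin{claim}\label{interval_claim}
If $\bar p+\bar q\notin\bar K$, then $\bar p+\bar p_j\in\bar K$ or $\bar q+\bar p_j\in\bar K$ for some $j$ with $1\leq j\leq r$.
\end{claim}

\begin{proof}
The set $\bar K$ contains $\pm(\bar p_1-\bar z_0)$, and $\eta(p_1-z_0)>2h$. So by \eqref{heights} the horizontal line through $-\bar p-\bar q$ meets $\bar K$ in a nonempty interval, which does not contain $-\bar p-\bar q$. By symmetry we may assume that $-\bar p-\bar q$ is to the left of this interval. Let $L$ be the horizontal line through $-\bar p$, whose height lies in $[-h,h]$, and put
\begin{equation*}
    I_j:=L\cap(\bar p_j+\bar K)\qquad(1\leq j\leq r+1).
\end{equation*}
Our assumption says that $I_{r+1}$ is nonempty and lies strictly to the right of $-\bar p$.

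For $1\leq j\leq r$ the segment $[\bar z_j,\bar p_j+\bar p_{j+1}-\bar z_j]$ lies in both $\bar p_j+\bar K$ and $\bar p_{j+1}+\bar K$, because its endpoints do. These endpoints have heights $-h$ and $\eta(p_j)+\eta(p_{j+1})+h>h$. So the segment meets $L$, and $I_j\cap I_{j+1}\neq\varnothing$. It follows that $I_1\cup\dots\cup I_{r+1}$ is an interval.

By \eqref{axis}, the interval $L\cap\bar C$ contains the point where $L$ meets $\R\bar p_1$. This point is to the left of $-\bar p$, since $-\bar p$ is to the right of $\R\bar p_1$. As $-\bar p\notin\bar C$, all of $L\cap\bar C$ is to the left of $-\bar p$. The segment $[\bar z_0,\bar p_1]$ meets $L$ at a point of $I_1\cap\bar C$, so $I_1$ has a point to the left of $-\bar p$.

The interval $I_1\cup\dots\cup I_{r+1}$ has points on both sides of $-\bar p$, and so it contains $-\bar p$. Since $-\bar p\notin I_{r+1}$, we have $-\bar p\in\bar p_j+\bar K$ for some $j\leq r$. This means that $\bar p+\bar p_j\in\bar K$.
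\end{proof}

If $\bar p+\bar q\in\bar K$, then $p$ and $q$ form the required pair by Claim \ref{near_claim}. If not, then Claim \ref{interval_claim} provides the pair, because $p_1,\dots,p_r$ are near.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average_theorem}]
In view of Example \ref{average_example}, we only have to prove that $\delta(A[k])\leq\min\{k,n-1\}\delta(A)$. For $k\leq n-1$ this is subadditivity, and \eqref{shapley_folkman} reduces the case $k\geq n$ to $k=n$. By scaling, it is enough to show that if $\delta(A)<1$ and $x\in\conv(A[n])$, then
\begin{equation}\label{goal}
    \delta(x,A[n])\leq n-1.
\end{equation}
By compactness there is a finite set $A'\subseteq A$ such that $x/n\in\conv(A')$ and the open unit balls centered at the points of $A'$ cover $\conv(A)$. Then $\delta(A')<1$, so we may assume that $A$ is finite. Put $C:=\conv(A)$. By \eqref{nonexceptional} we may also assume that $x$ is exceptional for $A_1=\dots=A_n=A$.

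Take $a_i,b_i$ and $L_i$ from Lemma \ref{segment_lemma}, and write $x=y_1+\dots+y_n$ with $y_i\in[a_i,b_i]$. Translate $A$ by $-\frac12(y_{n-1}+y_n)$, and $x$ by $n$ times this vector. We then have $y_{n-1}+y_n=0$, and in particular $0\in C$. The span $W$ of the vectors $b_i-a_i$, $i\leq n-2$, has dimension $n-2$, and
\begin{equation}\label{lines}
    L_1+\dots+L_{n-2}=x+W.
\end{equation}
(For $n=2$ both sides are $\{0\}$.) Apply Lemma \ref{projection_lemma} to a linear map $P:\R^n\to\R^2$ with kernel $W$. It gives $a,a'\in A$, $y,y'\in C$ and $v\in K$ such that
\begin{equation*}
    \|a-y\|\leq1,\qquad y+y'\in W,\qquad a+a'-v\in W.
\end{equation*}
By \eqref{lines} there are points $z_i,w_i\in L_i$, $i\leq n-2$, with
\begin{equation*}
    x=y+y'+\sum_{i=1}^{n-2}z_i,\qquad x+v=a+a'+\sum_{i=1}^{n-2}w_i.
\end{equation*}
Lemma \ref{segment_lemma}(i) shows that $z_i\in[a_i,b_i]$. Put $z_i(t):=(1-t)z_i+tw_i$, and take the largest $t\in[0,1]$ such that $z_i(t)\in[a_i,b_i]$ for all $i\leq n-2$. Then
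\begin{equation}\label{interpolation}
    x+tv=\big((1-t)y+ta\big)+\big((1-t)y'+ta'\big)+\sum_{i=1}^{n-2}z_i(t).
\end{equation}
All $n$ summands on the right lie in $C$, so each is within distance $1$ of $A$.

If $t=1$, then the first two summands lie in $A$, and \eqref{rounding} gives $\delta(x,A[n])\leq\|v\|+(n-2)\leq n-1$. If $t<1$, then $n\geq3$ and one of the points $z_i(t)$ is an endpoint of its segment, hence lies in $A$. Moreover, the first summand in \eqref{interpolation} is within distance $1-t$ of $a$. Now \eqref{rounding} gives
\begin{equation*}
    \delta(x,A[n])\leq t\|v\|+(1-t)+1+(n-3)\leq n-1.
\end{equation*}
So \eqref{goal} holds in both cases.
\end{proof}

\section{Proof of Theorem \ref{norm_theorem}}\label{norm_section}

In this section $n=2$. Meyer's parallelogram lemma, which is the planar case of Lemma \ref{parallelotope_lemma}, reduces the theorem to parallelograms, as he pointed out in \cite{meyer_plane}. We show that one of the two diagonals cuts a parallelogram into triangles which fit in balls of radius $J_K(s,t)$. The comparison of lengths in the proof is the classical quadrilateral inequality of Minkowski geometry, see \cite{msw}.

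\begin{lemma}\label{parallelogram_lemma}
Let $s\geq t>0$. Then $J_K(s,t)\geq s$. If $0<\|u_0\|\leq s$ and $\|v\|\leq t$, then every point of $Q:=[0,2u_0]+[0,2v]$ is within distance $J_K(s,t)$ of $\{0,2u_0\}+\{0,2v\}$.
\end{lemma}

\begin{proof}
Put $u:=su_0/\|u_0\|$. The function $w\mapsto\|u+w\|-\|u-w\|$ is continuous and odd on the connected set $\{w:\|w\|=t\}$, so it vanishes at some point $w$ of this set. Let $\rho:=\|u+w\|=\|u-w\|$. Since $u$ is the midpoint of $u+w$ and $u-w$, we have $s\leq\rho\leq J_K(s,t)$.

The vectors $u,w$ are linearly independent, because $w=cu$ would give $|1+c|=|1-c|$ and hence $w=0$. Replacing $v$ by $-v$ only translates $Q$ and its vertices, and we may also replace $w$ by $-w$. So we may assume that $v=\alpha u+\beta w$ with $\alpha,\beta\geq0$. With $z:=u+w$, we claim that
\begin{equation}\label{in_ball}
    \|z-2v\|\leq\rho.
\end{equation}
If $\alpha+\beta\leq1$, then $z-2v=(1-2\alpha)u+(1-2\beta)w$ lies in the convex hull of the four points $\pm u\pm w$, and \eqref{in_ball} follows. Suppose that $\alpha+\beta>1$ and $\alpha\geq\beta$. The point
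\begin{equation*}
    y:=\frac{2v}{\alpha+\beta}=\frac{\alpha-\beta}{\alpha+\beta}\,(2u)+\frac{2\beta}{\alpha+\beta}\,z
\end{equation*}
lies on both $[0,2v]$ and $[2u,z]$. Therefore
\begin{equation*}
    \|2u\|+\|z-2v\|\leq\|y\|+\|2u-y\|+\|z-y\|+\|y-2v\|=\|2v\|+\|z-2u\|.
\end{equation*}
As $\|v\|\leq\|u\|$ and $\|z-2u\|=\rho$, this gives \eqref{in_ball}. If $\alpha+\beta>1$ and $\beta>\alpha$, exchange the roles of $u$ and $w$ in this computation and use $\|v\|\leq\|w\|$.

The ball $z+\rho K$ thus contains $0$, $2u$ and $2v$, and so it contains the triangle $T:=\conv\{0,2u_0,2v\}$. By Lemma \ref{triangle_lemma}, each point of $T$ is within distance $\rho$ of a vertex of $T$. The same holds for the triangle $2u_0+2v-T$, since $K=-K$. These two triangles cover $Q$, and their vertices belong to $\{0,2u_0\}+\{0,2v\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm_theorem}]
Put $s:=\delta(A)$ and $t:=\delta(B)$. Since $J_K$ is symmetric we may assume that $s\geq t$. If $t=0$, then subadditivity gives $\delta(A+B)\leq s=J_K(s,0)$. Let $t>0$ and $x\in\conv(A+B)$. If $x$ is not exceptional, then $\delta(x,A+B)\leq s\leq J_K(s,t)$ by \eqref{nonexceptional} and Lemma \ref{parallelogram_lemma}. If $x$ is exceptional, then by Lemmas \ref{segment_lemma} and \ref{parallelotope_lemma} it lies in a nondegenerate parallelogram with vertices in $A+B$ and side lengths at most $2s$ and $2t$. Lemma \ref{parallelogram_lemma} again gives $\delta(x,A+B)\leq J_K(s,t)$. The statement about equality is Example \ref{lp_example}.
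\end{proof}

\section{Open questions}\label{questions_section}

In the Euclidean plane, Theorem \ref{main_theorem} gives $d(\sum A_i)\leq\sqrt{d_1^2+d_2^2}$ for any number of summands. This cannot be improved if we only know that $d(A_i)\leq d_i$, since $A_3,\dots,A_m$ may be points. We have not determined the optimal bound when the values $d(A_3),\dots,d(A_m)$ are prescribed exactly. For the Euclidean norm this is the only case not covered by \cite{meyer_line}, Theorem \ref{meyer_theorem} and Theorem \ref{main_theorem}.

\begin{question}
For $m\geq3$, what is the supremum of $d(A_1+\dots+A_m)$ over compact sets $A_i\subset\R^2$ with $d(A_i)=d_i$?
\end{question}

For unequal summands and a general norm on $\R^n$, Lemma \ref{parallelotope_lemma} reduces the upper bound to parallelotopes. Theorem \ref{norm_theorem} shows that in the plane the extreme value occurs at the center of a parallelogram.

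\begin{question}
Let $n\geq3$, and let $A_1,\dots,A_n\subset\R^n$ be compact sets with $d^{(K)}(A_i)=d_i$, where $d_1\geq\dots\geq d_n$. Is it true that
\begin{equation*}
    d^{(K)}\Big(\sum_{i=1}^nA_i\Big)\leq\max\Big\{d_1+\dots+d_{n-1},\ \max_{\|u_i\|_K\leq d_i}\ \min_{\varepsilon_i=\pm1}\Big\|\sum_{i=1}^n\varepsilon_iu_i\Big\|_K\Big\}\,?
\end{equation*}
\end{question}

\end{document}
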